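\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hM}{\widehat M}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Volume renormalization with characteristic points]{Volume renormalization for the singular CR Yamabe problem with characteristic boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We renormalize the volume of the solution to the singular CR Yamabe problem in every dimension, allowing the boundary to have singular (characteristic) points. If these are nondegenerate, as they are generically, the volume expansion acquires a $\log^2$ term. Its coefficient is a CR invariant sum over the singular points, which we compute explicitly in dimension three. We relate the variations of both logarithmic coefficients to the obstruction to boundary smoothness. For some smooth boundaries with degenerate singular points the expansion fails.
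\end{abstract}
\maketitle

\section{\textbf{Introduction and statement of the results}}

The log coefficient in the volume expansion of a singular Yamabe metric is a conformally invariant energy of the boundary, and its first variation is the obstruction to smoothness (Graham \cite{G}; see also \cite{GW1,GW2}). Cheng, Yang and Zhang \cite{CYZ} established the CR counterpart under three restrictions: the dimension is three, the solution is formal, and the boundary has no singular points. The last one forces the boundary to consist of tori. Here we remove the first two restrictions and replace the third by a generic condition, which we show cannot be dropped.

Let $(M,J,\theta)$ be a compact connected strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$ with smooth boundary $\Sigma\ne\emptyset$. Put $Q=2n+2$ and $\xi=\ker\theta$. A point $p\in\Sigma$ is \emph{singular} if $T_p\Sigma=\xi_p$. It is \emph{nondegenerate} if it is a transversal zero of the $1$-form $\theta|_\Sigma$. By transversality, the boundaries with only nondegenerate singular points form an open dense set. The singular CR Yamabe problem asks for $u\in C(M)\cap C^\infty(M^\circ)$ such that the Webster curvature $\tilde W$ of $\tilde\theta=u^{-2}\theta$ satisfies
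\begin{equation}\label{SYP}
\tilde W=-(n+1)^2\ \text{ and }\ u>0\ \text{ in the interior } M^\circ,\qquad u=0\ \text{ on }\Sigma.
\end{equation}
We write $\Vol$ for the volume of $\tilde\theta$ and $dP$ for the $p$-area element of $\Sigma$.

For $n=1$ and $\Sigma$ nonsingular, the theorem of \cite{CYZ} says that the volume of a formal solution has an expansion with log coefficient $L=2E_2(\Sigma)$. Here $E_2=\int dA_2$ is Cheng's CR invariant energy. Moreover $\dot L=10\int_\Sigma lh\,dP$, where $l$ is the first log coefficient of the solution and $h$ is the horizontal normal speed. The later papers \cite{CCYZ,Ho} develop the variational theory of the energies of \cite{CYZ} in dimension three. We know of no treatment of the volume expansion in higher dimensions or with singular points.

In Section 2 we solve \eqref{SYP} uniquely for every smooth boundary (Theorem \ref{exist}). In Section 3 we describe the solution near $\Sigma$. In particular, $l$ is the only obstruction to smoothness at nonsingular points (Theorem \ref{regular}).

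Section 4 contains the main result, Theorem \ref{main}. \emph{If all singular points are nondegenerate, then}
\begin{equation}\label{expansion}
\Vol(\{u>\epsilon\})=\sum_{k=0}^{2n}c_k\epsilon^{k-2n-1}+\frac K2\log^2\frac1\epsilon+L\log\frac1\epsilon+V_0+o(1),
\end{equation}
\emph{where $K=\sum_p\kappa(p)$ is a sum of local CR invariants of the singular points.} Replacing $\theta$ by $e^{2\Upsilon}\theta$ adds $\sum_p\Upsilon(p)\kappa(p)$ to $L$. In Theorem \ref{variation} we obtain
\[
\dot K=2n(2n+3)\sum_p\Res_p(lh\,dP),\qquad \dot L=2n(2n+3)\int_\Sigma lh\,dP.
\]
The first formula holds for all variations, and the second for those that fix the $2$-jets of $\Sigma$ at its singular points.

In Section 5 we show, in every dimension, that $K\neq0$ for a generic boundary having a singular point. For $n=1$ the boundary is modelled at $p$ on a quadric $t=\frac12(k_1z_1^2+k_2z_2^2)$, and Theorem \ref{three} gives
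\begin{equation}\label{kappa}
\kappa(p)=\frac{\pi(k_1+k_2)(72+5k_1^2-2k_1k_2+5k_2^2)}{54\,|1+k_1k_2|}.
\end{equation}
It also extends $L=2E_2$ to generic surfaces of any genus, with $E_2$ replaced by a finite part and with a correction from the quadrics.

Section 6 gives examples. The last of them (Theorem \ref{fail}) shows that in every dimension \eqref{expansion} is false for some smooth boundary, even with an error $O(\log^2\epsilon)$. We do not determine what replaces it at a general degenerate point.

Several ideas are borrowed. At nonsingular points we adapt the Riemannian arguments of \cite{LN,Ma,ACF} for the solution, and of \cite{G,GW1,GW2} for the formal solution and the variation. The introduction of \cite{Ho} mentions earlier work on solvability for nonsingular boundaries, and we claim no novelty for that case. Paraboloids as models of characteristic points go back to Jerison \cite{Je}. Comparison with the solution on a tangent cone is used in the Euclidean problem in \cite{HS,HJS}. Rizzi and Rossi \cite{RR} found that a heat content coefficient can diverge at a characteristic point. Squared logarithms are known for the entanglement entropy of cones \cite{MS}, and Lemma \ref{mellin} is an elementary case of singular asymptotics \cite{BS}.

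\section{Singular CR Yamabe problem: existence and uniqueness}

Notation and standard facts are collected in the Appendix. In particular, the equation in \eqref{SYP} is $S(u)=1$, with $S$ as in \eqref{S}.

\subsection{A substitute for the distance to the boundary}

Extend $\theta$, the Levi metric and $W$ to a slightly larger manifold $M'$. Let $\phi$ be smooth, positive in $M^\circ$ and negative outside $M$, with $d\phi\ne0$ on $\Sigma$. Put
\[
m=(|\nabla\phi|^4+\phi^2)^{1/4},\qquad \sigma=\phi/m .
\]
Let $X^k$ denote any product of $k$ fields from a local frame of $\xi$. Since $|X^k\phi|\le C_km^{2-k}$, away from the singular points we have
\begin{equation}\label{sigma}
|\sigma|\le m,\qquad |X^km|+|X^k\sigma|\le C_km^{1-k}.
\end{equation}
Thus $m$ and $\sigma$ are Lipschitz for the Carnot--Carath\'eodory distance, with $\sigma=0$ on $\Sigma$.

\begin{lemma}\label{ball}
Let $y\in M^\circ$ with $d=\sigma(y)$ small. Then $B(y,d/C)\subset M$, and $B(y,Cd)$ contains a ball of radius $d/C$ disjoint from $M$. The constant $C$ is uniform under small smooth perturbations of $\phi$.
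\end{lemma}

\begin{proof}
As $\sigma$ is Lipschitz, it suffices to find $y'$ within distance $Cd$ of $y$ with $\sigma(y')\le-d/C$. Write $m=m(y)$. In normal coordinates at $y$,
\[
\phi(z,t)=dm+\langle\nabla\phi(y),z\rangle+T\phi(y)\,t+O(|z|^2+t^2).
\]
Fix a large $C_1$. If $m\ge C_1d$, then $|\nabla\phi(y)|\ge m/2$, and we take $y'=(-4d\,\nabla\phi(y)/|\nabla\phi(y)|,0)$. If $m<C_1d$, then $\phi(y)$ and $\nabla\phi(y)$ are small, so $|T\phi(y)|\ge c$, and we take $y'=(0,-2dm/T\phi(y))$. In both cases the distance is at most $Cd$, $\phi(y')\le-dm/2$, and $m(y')\le Cm$.
\end{proof}

\begin{lemma}\label{weight}
Suppose $\sigma'\asymp\sigma$, $|\nabla\sigma'|\le C$ and $c\ge c_0>0$. If $\eta>0$ satisfies $\sigma|\nabla\eta|+\sigma^2|\Delta\eta|\le C\eta$, then
\[
(\Delta_{\sigma'}-c)\eta^s\le-\tfrac12c_0\eta^s\quad\text{for small }|s|.
\]
Every bounded solution of $\Delta_{\sigma'}v=cv$ on $M^\circ$ vanishes.
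\end{lemma}

\begin{proof}
We have $\Delta_{\sigma'}\eta^s=O(s)\eta^s$. By \eqref{sigma} we may take $\eta=\sigma$. For small $\delta>0$ and any $\tau>0$, the function $\pm v-\tau\sigma^{-\delta}$ tends to $-\infty$ at $\Sigma$ and has no positive maximum. Let $\tau\to0$.
\end{proof}

\subsection{The solution}

\begin{theorem}\label{exist}
For every smooth $\Sigma$, problem \eqref{SYP} has exactly one solution, and $u\asymp\sigma$. If $\phi$ varies continuously in $C^\infty$, then $u$ varies continuously, locally uniformly in the interior.
\end{theorem}

\begin{proof}
\emph{Lower bound.} By \eqref{sigma} there is $c>0$ with $S(c(\sigma-\tau))\le1$ on $\{\sigma>\tau\}$ for all $\tau\ge0$. Let $u$ be a solution and let $\tau>0$ be small. At a point where $c(\sigma-\tau)/u$ attains its maximum $\lambda>0$, we have $1\ge S(c(\sigma-\tau))\ge\lambda^2S(u)=\lambda^2$. Hence $u\ge c\sigma$.

\emph{Subsolutions.} For $y$ near $\Sigma$ let $z_y$ and $N_y$ be the horizontal coordinate and the gauge in normal coordinates at $y$. Let $K_y$ be $N_y^{-Q-n}$, cut off smoothly at a fixed small radius. Near $y$,
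\[
\Delta K_y=(Q+n)(n+2)|z_y|^2N_y^{-Q-n-4}+O(N_y^{-Q-n-1}).
\]
Fix a small $\tau_0$. For $0\le\tau\le\tau_0/2$ let $\sigma_\tau$ be formed from $\phi+\tau$, and put
\[
F_\tau=\int_{-\tau_0<\phi(y)<-\tau}K_y\,dV(y).
\]
At a point where $\sigma_\tau$ is small, apply Lemma \ref{ball} to $\phi+\tau$. For all $y$ in the integral, $N_y\ge c\sigma_\tau$ at that point. For $y$ in the exterior ball, $N_y\le C\sigma_\tau$, and $|z_y|\ge c\sigma_\tau$ on at least half of this ball. Therefore, uniformly in $\tau$,
\[
F_\tau\asymp\sigma_\tau^{-n},\qquad \Delta F_\tau\ge c\sigma_\tau^{-n-2}-C\sigma_\tau^{-n-1}.
\]
Where $\sigma_\tau$ is not small, $F_\tau$ is bounded. So for large $C$ and small $c$, the function $f_\tau=c(F_\tau-C)_+$ is a subsolution of \eqref{f}.

\emph{Upper bound.} Let $u$ be a solution and $f=u^{-n}$. For $\tau>0$ the function $f_\tau$ is bounded on $M$, while $f\to\infty$ at $\Sigma$. If $f_\tau/f$ had a maximum greater than $1$, then $\Delta f_\tau/f_\tau\le\Delta f/f$ there, contradicting \eqref{f}. So $f\ge f_\tau$. Letting $\tau\to0$ gives $u\le C\sigma$.

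\emph{Existence.} For small $c$, the function $(c\sigma)^{-n}$ is a supersolution lying above $f_0$. The method of sub- and supersolutions on an exhaustion of $M^\circ$, together with interior estimates, gives a solution of \eqref{f} between the two. It is positive by the strong maximum principle \cite{Bo}, hence smooth.

\emph{Uniqueness and continuity.} If $u_0,u_1$ are solutions, then $v=(u_0/u_1)^n-1$ is bounded and $\Delta_{u_0}v=c(v)v$ by \eqref{v}. By (I) of the Appendix, Lemma \ref{weight} applies and gives $v=0$. The two barriers are uniform under perturbation of $\phi$, so continuity follows from interior estimates and uniqueness.
\end{proof}

\section{Singular CR Yamabe problem: behavior at the boundary}

\subsection{Blow-up of the singular points and formal solutions}

Let $p$ be a singular point. Passing to $(-\theta,-J)$ near $p$ changes neither the Levi metric nor $dV$ nor $W$, so we may assume that $T$ points into $M$ at $p$. In normal coordinates at $p$,
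\[
M=\{t\ge\psi(z)\},\qquad \psi=q+O(|z|^3),
\]
with $q$ a quadratic form. We take $\phi=t-\psi(z)$ near $p$. Then
\[
X_i\phi=(\Lambda z)_i+O(|z|^2),\qquad \Lambda=\Omega-\operatorname{Hess}q,
\]
and $p$ is nondegenerate exactly when $\det\Lambda\ne0$. We call $C_p=\{t\ge q(z)\}\subset\mathcal H_n$ the \emph{tangent cone}. For any defining function, $q(X)=-XX\phi(p)/(2|T\phi(p)|)$. So, up to a unitary change of $z$, the form $q$ depends only on the CR structure and the $2$-jet of $\Sigma$.

Let $p$ be nondegenerate. Use $(z,\phi)$ as coordinates, with dilations $\delta_a(z,\phi)=(az,a^2\phi)$. The data rescaled by $\delta_a$ live on a fixed half-space and are smooth in $a\ge0$. At $a=0$ they are the data of $C_p$. Put
\[
r=(|z|^4+\phi^2)^{1/4},\qquad x=\phi/r^2,\qquad F_p=\{r=1,\ \phi\ge0\}.
\]
Delete the degenerate singular points from $M$. Replace each nondegenerate $p$ by a face $\{0\}\times F_p$, using polar coordinates $[0,r_0)\times F_p$. This gives a manifold with corners $\hM$. Extend $r$ as a positive smooth function away from the faces $F_p$. Then $x=\phi/r^2$ is a defining function of the remaining face $\hS$. All estimates below are locally uniform on $\hM$.

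The fields $rX_i$ are smooth on $\hM$ and tangent to $F_p$. By nondegeneracy $m/r$ is smooth and positive. Call $\rho$ \emph{admissible} if $\rho/(rx)$ is smooth and positive on $\hM$. For instance, $\sigma$ is admissible and $|\nabla\sigma|=1$ on $\hS$. If there are no singular points, the admissible functions are the smooth defining functions.

\begin{lemma}\label{formal}
There is an admissible $\hs$ with $S(\hs)=1+B\hs^Q$ and $r^QB\in C^\infty(\hM)$. It is unique up to a factor $1+O(x^Q)$, and $B|_\Sigma$ is unique and locally determined.
\end{lemma}

\begin{proof}
For admissible $\rho$, the function $S(\rho)$ is smooth on $\hM$ and equals $|\nabla\rho|^2$ on $\hS$. Suppose this value is $1$, and let $w\in x^kC^\infty(\hM)$ with $k\ge1$. Then $\Delta_\rho w=k(k+1-Q)w+O(x^{k+1})$, so \eqref{Sw} gives
\[
S(e^w\rho)=S(\rho)+\frac{(k+1)(Q-k)}{n+1}\,w+O(x^{k+1}).
\]
This proves the uniqueness statements. For existence put $\sigma_1=\sigma$ and
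\begin{equation}\label{rec}
\sigma_{k+1}=\sigma_k\exp\frac{(n+1)(1-S(\sigma_k))}{(k+1)(Q-k)},\qquad 1\le k<Q.
\end{equation}
Then $S(\sigma_k)=1+O(x^k)$, and we take $\hs=\sigma_Q$.
\end{proof}

We define the \emph{obstruction} by $l=\frac{n+1}{Q+1}B|_\Sigma$.

\subsection{Nonsingular points}

In this subsection we work near a nonsingular point, in coordinates $(x,y_1,\dots,y_{2n})$ with $x=\hs$. There
\begin{equation}\label{normalop}
\Delta_x=(x\partial_x)^2-(Q-1)x\partial_x+xP,
\end{equation}
where $P$ is a second order polynomial in $x\partial_x$ and the $\partial_{y_j}$ with smooth coefficients.

\begin{lemma}\label{decay}
Let $0\le b<a\le b+1$ and $c\ge c_0>\max\{0,a(a+1-Q)\}$. If $v=O(x^b)$ and $\Delta_xv-cv=O(x^a)$, then $v=O(x^a)$ in a smaller neighborhood.
\end{lemma}

\begin{proof}
For small $x$ and $\delta>0$, \eqref{normalop} gives $(\Delta_x-c)x^s\le-c_1x^s$ for $s=a,b,-\delta$, with $c_1>0$. Also
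\[
(\Delta_x-c)(x^b|y-y_0|^2)\le Cx^{b+1}(|y-y_0|+x).
\]
So on a small box $\{x<x_1,\ |y-y_0|<x_1\}$, the maximum principle yields
\[
|v|\le C(x^a+x^b|y-y_0|^2)+\tau x^{-\delta}\quad\text{for every }\tau>0.
\]
Put $y=y_0$ and let $\tau\to0$.
\end{proof}

\begin{theorem}\label{regular}
Near a nonsingular point the solution has an expansion
\[
u\sim x+l(y)x^{Q+1}\log x+u_{Q+1}(y)x^{Q+1}+\sum_{j>Q+1}\sum_{i\le N_j}u_{j,i}(y)x^j\log^ix
\]
with smooth coefficients, which may be differentiated termwise. It is smooth up to an open set of nonsingular points if and only if $l$ vanishes on that set.
\end{theorem}

\begin{proof}
Let $v=(x/u)^n-1$, so that $1+v\asymp1$. By \eqref{v}, $\Delta_xv-c(v)v=O(x^Q)$. Lemma \ref{decay} with $b=0$, $a=1$ gives $v=O(x)$. Hence $c(v)\to Q$ at $\Sigma$. Since $a(a+1-Q)<Q$ for $0<a<Q$, finitely many further applications give $v=O(x^a)$ with $a=Q-\frac12$. By (I) and (II) of the Appendix, $v\in O_*(x^a)$. Write the equation as
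\begin{equation}\label{G}
(\Delta_x-Q)v=G:=(c(v)-Q)v-n(n+1)(1+v)Bx^Q .
\end{equation}

We claim that $\partial_y^\gamma v\in O_*(x^a)$ for every $\gamma$. Let $\mathcal D$ be the algebra generated by the smooth functions and the $xX_i$. It preserves each $O_*(x^s)$, and it contains $\Delta_x$ and $x^2\partial_{y_j}$. Since the point is nonsingular, every smooth vector field is a combination of the $X_i$ and the $\partial_{y_j}$. It follows that $[\partial_{y_j},\mathcal D]\subset\mathcal D+\sum_kx\mathcal D\partial_{y_k}$, and by induction
\begin{equation}\label{comm}
[\partial_y^\gamma,\mathcal D]\subset\sum_{|\gamma'|<|\gamma|}\mathcal D\partial_y^{\gamma'}+\sum_{|\gamma'|=|\gamma|}x\mathcal D\partial_y^{\gamma'}.
\end{equation}
Suppose the claim holds for orders less than $k$. Then all tangential derivatives of order $k$ lie in $O_*(x^b)$ with $b=a-2>0$. By \eqref{G} and \eqref{comm}, $(\Delta_x-Q)\partial_y^\gamma v\in O_*(x^{b+1})$ for $|\gamma|=k$. Lemma \ref{decay} and (II) improve $b$ to $b+1$. Doing this twice proves the claim.

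Let $\mathcal A^s$ consist of the functions all of whose derivatives by $x\partial_x$ and $\partial_y$ are $O(x^s)$. Since $x\partial_x\in\mathcal D+\sum_j\mathcal D\partial_{y_j}$, the claim and \eqref{comm} give $v\in\mathcal A^a$. Now \eqref{G} reads
\[
(x\partial_x-Q)(x\partial_x+1)v=G-xPv .
\]
Suppose $v$ is a finite sum of terms $v_{j,i}(y)x^j\log^ix$ with $j\ge Q$, modulo $\mathcal A^s$, where $s\in a+\mathbb N$. Then the right side has the same form modulo $\mathcal A^{s+1}$. Integrating this ODE in $x$ shows that $v$ does too; the homogeneous solution $x^{-1}$ is excluded by boundedness. At the first step the right side is $-n(n+1)Bx^Q$, which gives $v=-nl\,x^Q\log x+v_{Q,0}x^Q+\cdots$. The power of the logarithm can rise in the integration only at order $x^Q$. So if $l=0$ on an open set, no logarithm ever appears there, and $v$ is smooth. Finally $u=x(1+v)^{-1/n}$.
\end{proof}

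\subsection{Nondegenerate singular points}

Let $Y_p$ be the quotient of $C_p\setminus\{0\}$ by the dilation $\delta_{\mathrm e}$, where $\log \mathrm e=1$, with contact form $r^{-2}\theta_0$. It is compact with nonsingular boundary. Multiplying its solution by $r$, we get a solution $U$ of $S(U)=1$ on $C_p$. By uniqueness on $Y_p$, $U$ is homogeneous of degree one. By Theorem \ref{regular} it is $C^2$ up to the boundary away from the vertex.

We regard $U$ as a function of $(z,\phi)$, hence as a function on $M$ near $p$. Let $\hs_p$ be the degree one part of $\hs$, which is the formal solution on $C_p$. Put
\[
R=(\hs/u)^Q-1,\qquad R_p=(\hs_p/U)^Q-1 .
\]

\begin{proposition}\label{cone}
There is $\delta>0$ such that, near $p$,
\[
u/U=1+O(r^\delta),\qquad |R|+|R_p|\le Cx^{Q-1/2},\qquad |R-R_p|\le Cr^\delta x^{Q-3/4}.
\]
\end{proposition}

\begin{proof}
The rescaled data are smooth in $a$, and $U$ is $C^2$ near $F_p$. So on $M$ we have $S(U)=1+O(r)$ and $|\nabla U|\le C$. Also $U\asymp\sigma\asymp u$. By \eqref{v}, the bounded function $v=(U/u)^n-1$ satisfies $\Delta_Uv-c(v)v=O(r)$. Lemma \ref{weight}, with $\eta=r$ and $\eta=\sigma$, and the maximum principle give $|v|\le Cr^\delta+\tau\sigma^{-\delta}$ on $\{r<r_0\}$ for all $\tau>0$. This is the first estimate.

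For the second, apply the first paragraph of the proof of Theorem \ref{regular} to the rescaled data on $\{\frac12\le r\le2\}$. The boundary there is nonsingular, and the constants are uniform in $a$. Finally $\hs/\hs_p=1+O(r)$, so $R-R_p=O(r^\delta)$. Interpolating with the second estimate gives the third, with a smaller $\delta$.
\end{proof}

\section{Volume renormalization}

\subsection{The expansion and its conformal invariance}

Let $\omega_\Sigma$ be a density on $\hS$ which is smooth after multiplication by a power of $r$. We denote by $\Res_p\omega_\Sigma$ the coefficient of $\log\frac1a$ in its integral over $\{a<r<r_0\}$ near $p$.

\begin{lemma}\label{mellin}
Let $\rho$ be admissible, and let $\omega=r^{-Q-j}x^{-k}f\,dV$ with $f\in C_c^\infty(\hM)$ and $j,k\in\mathbb Z$. Then $Z(s)=\int\rho^s\omega$ extends meromorphically to $\mathbb C$, smoothly in any parameters of the data. Moreover:
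\begin{enumerate}
\item The poles are at integers. The order at $s$ is at most the number of true inequalities among $s\le j$ and $s\le k-1$.
\item If $f$ is supported close to $\partial\hM$, then $Z$ decreases rapidly along vertical lines.
\item Let $k=1$ and $\omega_\Sigma=(\rho\,\omega/d\rho)|_\Sigma$. The coefficient of $s^{-2}$ at $s=0$ is $\sum_p\Res_p\omega_\Sigma$. If $j<0$, then $\Res_{s=0}Z=\int_\Sigma\omega_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a partition of unity. Near $F_p\cap\hS$ take $r$ and $\rho/r$ as coordinates, and rename the latter $x$. Near other boundary points take $\rho$ as a coordinate. Note that $r^{-Q}dV$ is $dr/r$ times a smooth density on $F_p$. Integrating out the remaining variables, we are left with
\[
\int_0^\infty\!\!\int_0^\infty r^{s-j-1}x^{s-k}f_1(r,x)\,dr\,dx,\qquad f_1\in C_c^\infty([0,\infty)^2),
\]
and its analogues in one variable. All claims follow by integration by parts. In particular, the coefficient of $s^{-2}$ is the coefficient of $r^jx^{k-1}$ in the Taylor series of $f_1$.
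\end{proof}

For $\chi\in C^\infty(M)$ vanishing near the degenerate singular points, put
\[
\zeta_\chi(s)=\int_M\chi\,\hs^{s-Q}dV,\qquad L[\chi]=\Res_{s=0}\zeta_\chi .
\]
Here $j=0$ and $k=Q$. By the last sentence of the proof, the coefficient of $s^{-2}$ involves only the restriction of the data to the faces $F_p$. It equals $\sum_p\chi(p)\kappa(p)$, where
\begin{equation}\label{defkappa}
\kappa(p):=\Res_{s=0}\int_{Y_p}(\hs_p/r)^s\,\hs_p^{-Q}dV .
\end{equation}
This number depends only on $C_p$. So does $\gamma(p):=\int_{Y_p}R_p\,\hs_p^{-Q}dV$, which converges by Proposition \ref{cone}.

\begin{theorem}\label{main}
Suppose that all singular points of $\Sigma$ are nondegenerate. Then \eqref{expansion} holds, with
\begin{equation}\label{KL}
K=\sum_p\kappa(p),\qquad L=L[1]+\sum_p\gamma(p).
\end{equation}
Moreover:
\begin{enumerate}
\item $K$ is a CR invariant. The log coefficient for $e^{2\Upsilon}\theta$ is $L+\sum_p\Upsilon(p)\kappa(p)$.
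\item For every admissible $\rho$, $\Vol(\{\rho>\epsilon\})$ has an expansion of the same form with the same $K$. If $\Sigma$ is nonsingular, then $K=0$ and $L$ is also the same.
\item For arbitrary smooth $\Sigma$ and $\chi$ as above, $\int_{u>\epsilon}\chi u^{-Q}dV$ has an expansion of the same form with $K=\sum_p\chi(p)\kappa(p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ be admissible, and write $u^{-Q}=\hs^{-Q}+R\hs^{-Q}$.

\emph{The formal part.} Let $Z(s)=\int\chi\rho^s\hs^{-Q}dV$. A part of the integrand supported away from $\partial\hM$ contributes only a constant to the volume. For the rest we use Mellin inversion,
\[
\int_{\rho>\epsilon}\chi\hs^{-Q}dV=\frac1{2\pi i}\int_{\operatorname{Re}s=Q}Z(s)\epsilon^{-s}\frac{ds}s,
\]
and move the line to $\operatorname{Re}s=-\frac12$. The simple poles at $1,\dots,Q-1$ give the powers of $\epsilon$. If $Z=K's^{-2}+L's^{-1}+O(1)$ at $0$, that pole gives $\frac12K'\log^2\frac1\epsilon+L'\log\frac1\epsilon$ plus a constant. Since $(\rho/\hs)^s=1+O(s)$, we have $K'=\sum\chi(p)\kappa(p)$. In the absence of singular points, $L'=L[\chi]$ for the same reason.

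\emph{The remainder.} By Theorem \ref{regular}, $\chi R\hs^{-Q}dV$ is integrable away from the singular points. Near $p$, by Proposition \ref{cone}, it differs from $\chi(p)R_p\hs_p^{-Q}dV$ by an integrable density, whose integral over $\{\rho>\epsilon\}$ converges. In polar coordinates
\[
R_p\hs_p^{-Q}dV=\frac{dr}r\,d\mu,
\]
where $\mu$ has density $O(x^{-1/2})$ on $F_p$ and total mass $\gamma(p)$. Consider a ray from $p$. The $dr/r$-measure of $\{r<r_0,\ \rho>\epsilon\}$ on it, minus $\log\frac1\epsilon$, converges as $\epsilon\to0$ and is bounded by $C+|\log x|$. By dominated convergence,
\[
\int_{\rho>\epsilon}\chi R\hs^{-Q}dV=\sum_p\chi(p)\gamma(p)\log\frac1\epsilon+\text{const}+o(1).
\]
This proves (2), once \eqref{KL} is known.

\emph{Change of cutoff.} Let $\rho'=\rho u/\hs$. We claim that
\[
\int\chi\,(1_{\rho'>\epsilon}-1_{\rho>\epsilon})\,u^{-Q}dV
\]
converges as $\epsilon\to0$. The integrand is supported where $|\log(\rho/\epsilon)|\le Cx^{Q-1/2}$. Away from the singular points this set has volume $O(\epsilon^{1/2})$. Near $p$ it meets each ray in $dr/r$-measure $O(x^{Q-1/2})$. So the region $x<x_1$ contributes $O(x_1^{1/2})$, uniformly in $\epsilon$. On the region $x\ge x_1$ we have $r\asymp\epsilon$, and we rescale by $\delta_\epsilon$. By Proposition \ref{cone}, the density and the functions $\rho/\epsilon$, $\rho'/\epsilon$ converge uniformly. The limits of the two functions are homogeneous of degree one, so their level sets are null. The claim follows.

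Thus the cutoffs $\rho$ and $\rho'$ give the same logarithmic coefficients. The choice $\rho=\hs$ gives $\rho'=u$, and proves \eqref{expansion}, \eqref{KL} and (3). The solution for $e^{2\Upsilon}\theta$ is $e^\Upsilon u$, with the same $\tilde\theta$. It is the function $\rho'$ belonging to $\rho=e^\Upsilon\hs$. For this $\rho$ and $\chi=1$ we have $Z=\zeta_1+s\zeta_\Upsilon+O(1)$ near $s=0$, which proves (1).
\end{proof}

By \eqref{defkappa} and \eqref{KL}, $\kappa(p)$ is the log coefficient $L$ of the compact manifold $Y_p$.

\subsection{First variations of $K$ and $L$}

Let $M_\tau=\{\phi_\tau\ge0\}$ be a smooth family of domains in a larger pseudohermitian manifold, with $M_0=M$. A dot denotes $\partial_\tau$ at $\tau=0$. The inward horizontal speed is $h=-\dot\phi/|\nabla\phi|$; in the notation of \cite{CYZ} it is $f-\alpha g$.

\begin{theorem}\label{variation}
Suppose that all singular points of $\Sigma$ are nondegenerate. Then
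\[
\dot K=2n(2n+3)\sum_p\Res_p(lh\,dP).
\]
If every $\partial M_\tau$ has the same $2$-jet as $\Sigma$ at each singular point of $\Sigma$, then $K$ is constant and
\[
\dot L=2n(2n+3)\int_\Sigma lh\,dP,
\]
the integral being absolutely convergent.
\end{theorem}

\begin{proof}
The singular points move smoothly with $\tau$. Choose diffeomorphisms $\Phi_\tau:M\to M_\tau$, smooth in $\tau$, that match the coordinates $(z,\phi)$ at corresponding singular points. Construct $\hs_\tau$ by \eqref{rec}. Then $\Phi_\tau^*\hs_\tau$ is a smooth family of admissible functions. By Lemma \ref{mellin}, the Laurent coefficients of $\zeta=\zeta_1$ may be differentiated in $\tau$.

Put $w=\partial_\tau\log\hs_\tau|_{\tau=0}$, the derivative being taken at a fixed point of the larger manifold. The field $r^2\dot\Phi$ is smooth on $\hM$ and tangent to the faces $F_p$. Hence
\begin{equation}\label{orders}
w\in r^{-j}x^{-1}C^\infty(\hM),\qquad \dot B\in r^{-Q-j}C^\infty(\hM)
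\end{equation}
with $j=2$. If the $2$-jets are fixed, we may take $\Phi_\tau(z,t)=(z,t+\psi_\tau-\psi)$ near $p$, where $\psi_\tau-\psi=O(|z|^3)$. Then $\dot\Phi/r$ is smooth and tangent to $F_p$, and the tangent cones do not change. So \eqref{orders} holds with $j=-1$, and $\kappa(p)$ and $\gamma(p)$ are constant.

Differentiating $S(\hs_\tau)=1+B_\tau\hs_\tau^Q$ by means of \eqref{Sw} gives
\[
w=\tfrac1Q\Delta_{\hs}w+nB\hs^Qw+\tfrac12\dot B\hs^Q .
\]
For large $\operatorname{Re}s$ we have $\dot\zeta(s)=(s-Q)\int\hs^{s-Q}w\,dV$. Integrating by parts twice,
\begin{align*}
\frac{\dot\zeta(s)}{s-Q}={}&\frac sQ\int\hs^{s-Q}w\,\big[(s+1-Q)|\nabla\hs|^2+\hs\Delta\hs\big]dV\\
&+n\int\hs^sBw\,dV+\frac12\int\hs^s\dot B\,dV .
\end{align*}
Apply Lemma \ref{mellin} at $s=0$. The first and third terms have at most simple poles if $j=2$, and no pole if $j=-1$. The second term has $k=1$ and $\omega_\Sigma=-Bh\,dP$. Both formulas follow, since $QnB=2n(2n+3)l$ on $\Sigma$.
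\end{proof}

\section{The coefficient $\kappa$ and the energy $E_2$}

\subsection{The coefficient $\kappa$ in all dimensions}

\begin{proposition}\label{poly}
There is a polynomial $\Pi$ in the coefficients of $q$ such that $\kappa=\Pi(q)/|\det\Lambda|$. Its value at the complex form $q=\frac i2\sum z_j^2$, where $\det\Lambda=0$, is not zero.
\end{proposition}

It follows that $\kappa$ is not constant on any open set of forms. The form $q$ can be perturbed at one singular point at a time. So $K\ne0$ on an open dense subset of the boundaries with only nondegenerate singular points and at least one of them.

\begin{proof}
On the cone use the coordinates $\nu=\Lambda z$ and $\phi=t-q(z)$. Then
\[
X_i=\sum_j\Lambda_{ji}\partial_{\nu_j}+\nu_i\partial_\phi,\qquad dV=d\nu\,d\phi/|\det\Lambda|.
\]
Near the boundary we may start \eqref{rec} from $\phi/|\nu|$. By induction, the Taylor coefficients of the formal solution in $\phi$ are polynomial in $\Lambda$ and homogeneous in $\nu$. So the coefficient of $\phi^{-1}$ in $\hs_p^{-Q}$ is polynomial in $\Lambda$ and homogeneous of degree $-2n$ in $\nu$. Let $\Pi$ be its integral over $|\nu|=1$. Then \eqref{defkappa} gives $\kappa=\Pi/|\det\Lambda|$.

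Now take $q=\frac k2|z|^2$, and put $\mu=1+k^2$, $D=|\nu|$ and $y=\phi/D^2$. Then
\[
|\det\Lambda|=\mu^n,\quad \langle\nabla\phi,\nabla D^2\rangle=-2kD^2,\quad |\nabla D|^2=\mu,\quad \Delta\phi=-2nk,\quad \Delta D^2=4n\mu .
\]
With $g(y)=1+4ky+4\mu y^2$, these identities give
\begin{equation}\label{ode}
S(DF(y))=gF'^2-\frac{F(gF')'}{n+1}+\frac{2-n}{n+1}\mu F^2 .
\end{equation}
Treat $k$ and $\mu$ as independent parameters. For the formal solution $F=y+\cdots$, the right side is $1+b(k,\mu)y^Q+O(y^{Q+1})$ with $b$ a polynomial. Thus $B=bD^{-Q}$ on the boundary. Apply Theorem \ref{variation} to a variation that changes $k$ near $p$. There $h\,dP=\frac12|z|^2dz$, so
\[
\frac{d\kappa}{dk}=\frac{c_nb(k,1+k^2)}{(1+k^2)^{n+1}},\quad\text{that is,}\quad (1+k^2)\frac{d\Pi}{dk}-2nk\Pi=c_nb(k,1+k^2),
\]
with $c_n>0$. So it suffices to show that $b(i,0)\ne0$. Scaling $y$ shows that $b(k,0)=(2k)^Qb(\frac12,0)$.

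Suppose $b(\frac12,0)=0$. For $k=\frac12$ and $\mu=0$, put $\varrho=\sqrt{1+2y}$, and regard $Z=dF/d\varrho$ as a power series in $\eta=F/\varrho$. Then \eqref{ode} becomes
\[
Z^2-\frac{\eta\,[Z'(Z-\eta)+Z]}{n+1}=1+O(\eta^{Q+1}).
\]
Write $Z=1-\sum_{j\ge1}Z_j(-\eta)^j$ and $Z^2=1-\sum_{j\ge1}Y_j(-\eta)^j$. Comparing coefficients,
\begin{gather*}
(Q-1)Y_1=2,\qquad (Q-j)Y_j=2(j-2)Z_{j-1}\quad(2\le j\le Q),\\
2Z_j=Y_j+\sum_{0<i<j}Z_iZ_{j-i}.
\end{gather*}
By induction $Z_j>0$ for $1\le j<Q$. The equation with $j=Q$ then reads $0=2(Q-2)Z_{Q-1}$, a contradiction.
\end{proof}

\subsection{Comparison with $E_2$ in dimension three}

Let $n=1$. On the nonsingular part of $\Sigma$, let $e_2$ be the inward horizontal unit normal and $e_1=-Je_2$. Define $\alpha$ and $H$ by $T+\alpha e_2\in T\Sigma$ and $\nabla_{e_1}e_1=He_2$. Then $dP=\theta\wedge e^1$. We use three facts from \cite[Sections 2, 3.2 and 6]{CYZ}.
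\begin{enumerate}
\item[(a)] The form $dA_2$ is CR invariant. In $\mathcal H_1$ it is
\[
dA_2=\big[\tfrac23(e_1(\alpha)+2\alpha^2)H+\tfrac2{27}H^3\big]dP+d(\alpha e^1).
\]
\item[(b)] Use the Tanaka--Webster geodesics issuing from $\Sigma$ in the direction $e_2$ as coordinate lines, with arclength $\rho$. The coefficient of $d\rho/\rho$ in $\hs^{-4}dV$ is $2dA_2+d\beta$, where
\[
\beta=2\alpha e^1-\big[\tfrac16e_1(H)+\tfrac23\alpha H+\operatorname{Re}A_{11}\big]\theta .
\]
\item[(c)] Consequently $L=2E_2(\Sigma)$ if $\Sigma$ is nonsingular.
\end{enumerate}

\begin{theorem}\label{three}
Let $n=1$, and suppose that all singular points are nondegenerate. Then $\kappa(p)$ is given by \eqref{kappa}, where $k_1,k_2$ are the eigenvalues of $\operatorname{Hess}q$. In particular, $\kappa(p)=0$ if and only if $\Delta\phi(p)=0$. The limit
\[
E_2^{\rm ren}(\Sigma)=\lim_{a\to0}\Big(\int_{|\alpha|<1/a}dA_2-\frac K2\log\frac1a\Big)
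\]
exists, and
\[
L=2E_2^{\rm ren}(\Sigma)+\sum_p\lambda(C_p),
\]
where $\lambda(C_p)$ depends only on the tangent cone.
\end{theorem}

\begin{proof}
By (c), $\kappa(p)=2E_2(\partial Y_p)$. We evaluate this by (a). The form $\alpha e^1$ is dilation invariant, so its differential integrates to zero on the torus $\partial Y_p$. Rotate $z$ so that $q=\frac12(k_1z_1^2+k_2z_2^2)$, and write
\[
\nabla\phi=(z_2-k_1z_1,\,-z_1-k_2z_2)=D(\cos\vartheta,\sin\vartheta).
\]
Then $e_2=(\cos\vartheta,\sin\vartheta)$ and $e_1=(\sin\vartheta,-\cos\vartheta)$. With $H_0=k_1\sin^2\vartheta+k_2\cos^2\vartheta$, we find
\begin{gather*}
\alpha=-\frac1D,\qquad H=\frac{H_0}D,\qquad dP=\frac{D^2\,dD\,d\vartheta}{|1+k_1k_2|},\\
e_1(\alpha)+2\alpha^2=\frac{1+(k_2-k_1)\sin\vartheta\cos\vartheta}{D^2}.
\end{gather*}
Integrate over $1<D<\mathrm e$. The term odd in $\vartheta$ drops out, and
\[
\kappa(p)=\frac2{|1+k_1k_2|}\int_0^{2\pi}\Big(\frac23H_0+\frac2{27}H_0^3\Big)d\vartheta .
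\]
Since $\int H_0=\pi(k_1+k_2)$ and $\int H_0^3=\frac\pi8(k_1+k_2)(5k_1^2-2k_1k_2+5k_2^2)$, this is \eqref{kappa}. Its quadratic factor is positive, and $\Delta\phi(p)=-(k_1+k_2)$.

Next fix a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\chi_a=\chi(r/a)$ near the singular points and $\chi_a=1$ elsewhere. Rescaling by $\delta_a$ writes $\zeta_{1-\chi_a}(s)$ as $a^s$ times an integral whose Laurent coefficients are smooth in $a\ge0$. Hence $L[1-\chi_a]-K\log a$ converges to a sum of constants determined by the cones.

Let $\chi_a'$ agree with $\chi_a$ on $\Sigma$ and be constant along the geodesics in (b), near $\Sigma$. Then $L[\chi_a']=\int_\Sigma\chi_a(2dA_2+d\beta)$, so
\begin{align*}
L[\chi_a]-2\int_{|\alpha|<1/a}dA_2={}&L[\chi_a-\chi_a']-\int_\Sigma d\chi_a\wedge\beta\\
&+2\int_\Sigma(\chi_a-1_{|\alpha|<1/a})\,dA_2 .
\end{align*}
Near $p$ we have $|\alpha|\asymp1/r$. So each term on the right involves only the data along $\Sigma\cap\{r\asymp a\}$. After rescaling by $\delta_a$, it converges to the corresponding quantity on the cones. Adding the two limits and using \eqref{KL} completes the proof.
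\end{proof}

\section{Examples}

\subsection{Balls in $\mathcal H_1$}

The Euclidean ball $|z|^2+t^2\le\varrho^2$ has two singular points, each with $k_1=k_2=1/\varrho$. So
\[
K=\frac{16\pi(9\varrho^2+1)}{27\varrho(\varrho^2+1)}>0 .
\]
The integral defining $E_2$ diverges for this ball, and the expansion of \cite{CYZ} does not hold. For the Heisenberg ball $|z|^4+4t^2\le1$ we have $q=0$ at both poles. So $K=0$, and $L$ is a CR invariant.

\subsection{Degenerate singular points}

Choose $\Psi\in C^\infty(0,\infty)$, equal to $0$ near $0$ and to $1$ near $\infty$, with $\int\Psi'(a)a^{-k}da=0$ for $1\le k<Q$. For a smooth bounded domain $D\subset\mathcal H_n$ with solution $u$, put
\[
G_D(\epsilon)=\int_D\Psi(u/\epsilon)u^{-Q}dV=\int_0^\infty\Psi'(a)\Vol(\{u>a\epsilon\})\,da .
\]
This averaging removes the negative powers in \eqref{expansion}. For fixed $\epsilon$, $G_D(\epsilon)$ is continuous in $D$ in the $C^\infty$ topology, by Theorem \ref{exist} and the uniform barriers in its proof.

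\begin{lemma}\label{local}
Let $D^0,D^1$ agree outside a compact subset of an open ball $\mathcal O$, and suppose that their singular points in $\overline{\mathcal O}$ are nondegenerate. Let $K^i$ be the sum of $\kappa$ over the singular points of $D^i$ in $\mathcal O$. Then
\[
G_{D^1}(\epsilon)-G_{D^0}(\epsilon)=\tfrac12(K^1-K^0)\log^2\epsilon+O(|\log\epsilon|).
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near the set where the domains differ and near the singular points in $\mathcal O$. By Theorem \ref{main}(3), the parts of the two integrals with weight $\chi$ differ by the stated amount. We show that the parts with weight $1-\chi$ differ by $O(1)$.

Let $u_i$ be the solutions and $v=(u_0/u_1)^n-1$. On the support of $1-\chi$ we have $1+v\asymp1$ and $\Delta_{u_0}v=c(v)v$. The difference in question is at most $C\int|\bar v|u_0^{-Q}dV$, where $\bar v=(1-\chi)v$. Extend $c(v)$ to a smooth bounded function $c\ge c_0>0$ on $D^0$. Then $F=(\Delta_{u_0}-c)\bar v$ is supported in $\operatorname{supp}\nabla\chi$, which contains no singular point. There $F=O(x^{Q-1/2})$ by Theorem \ref{regular}. So $F$ is bounded and is integrable for $u_0^{-Q}dV$.

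On an exhaustion of $D^0$, solve $(\Delta_{u_0}-c)v_k=F$ weakly with zero boundary values. The maximum principle bounds $v_k$ uniformly. The operator $\Delta_{u_0}$ is in divergence form for the measure $u_0^{-Q}dV$, so testing with approximations of $\operatorname{sign}v_k$ gives
\[
c_0\int|v_k|u_0^{-Q}dV\le\int|F|u_0^{-Q}dV .
\]
A subsequence converges to a bounded solution, which is $\bar v$ by Lemma \ref{weight}. Fatou's lemma finishes the proof.
\end{proof}

\begin{theorem}\label{fail}
For every $n\ge1$ there is a bounded domain in $\mathcal H_n$ with $C^\infty$ boundary such that, for all constants $c_0,\dots,c_{2n}$,
\[
\limsup_{\epsilon\to0}\ \frac{\big|\Vol(\{u>\epsilon\})-\sum_{k=0}^{2n}c_k\epsilon^{k-2n-1}\big|}{\log^2\epsilon}=\infty .
\]
\end{theorem}

\begin{proof}
It suffices to find $D$ with $\limsup|G_D(\epsilon)|/\log^2\epsilon=\infty$.

For $q=\frac12\sum k_jz_j^2$ we have $\det\Lambda=\prod_j(1+k_{2j-1}k_{2j})$. By Proposition \ref{poly}, the rational function $\Pi(k_1,-1/k_1,k_3,\dots,k_{2n})$ is nonzero at $k_1=k_3=\dots=k_{2n}=i$. So we can fix a real $q$ with $\Pi(q)\neq0$, for which $1+k_1k_2=0$ and the other factors are nonzero. Put $y_1=\frac12(k_1z_1-z_2)$, $y_2=z_1+z_2/k_1$ and $z'=(z_3,\dots,z_{2n})$.

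On a graph $t=q+y_1\mu(y_2)$ with $|\mu'|<1$, the form $\theta_0$ restricts to
\[
\mu(y_2)\,dy_1+y_1(2+\mu'(y_2))\,dy_2+(\text{a nondegenerate linear $1$-form in }z').
\]
The singular points are given by $y_1=0$, $z'=0$, $\mu(y_2)=0$. Left translations do not change the Hessian of a graph. So at such a point the quadratic form is $q+\mu'y_1y_2$, and $|\det\Lambda|\asymp|\mu'|$. If $\mu'$ is small and nonzero there, then $|\kappa|\asymp1/|\mu'|$, and $\kappa$ has the sign of $\Pi(q)$.

Start with a smooth bounded domain that near the origin lies above such a graph, with $\mu(y)=e^{-1/y^2}\sin^2(\pi/y)$. For large $j$ it has an isolated singular point $p_j$ at $y_2=1/j$, where $\mu$ has a zero of order exactly two. Choose disjoint balls $\mathcal O_j\ni p_j$, shrinking to the origin, whose closures contain no other singular point. Let $\beta_j(z)$ be a bump function with small support, equal to $1$ near $p_j$. For small $\tau>0$, add $\pm\tau y_1\beta_j$ to the graph. The plus sign leaves no singular point in $\mathcal O_j$. The minus sign produces exactly two, both nondegenerate, with $|\mu'|\asymp\tau^{1/2}$. By Lemma \ref{local}, whatever has been done in the other balls, one of the two signs gives
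\[
\limsup_{\epsilon\to0}|G(\epsilon)|/\log^2\epsilon\ge c(j)\,\tau^{-1/2},\qquad c(j)>0 .
\]

Now modify the domain in the balls $\mathcal O_j$ one after another. At step $j$ take $\tau$ so small that three conditions hold for the chosen sign: the upper limit exceeds $j$; the modification has $C^j$ norm less than $2^{-j}$; and $G(\epsilon_i)$ changes by less than $2^{-j}$ for each previously chosen $\epsilon_i$. Then choose $\epsilon_j<1/j$ with $|G(\epsilon_j)|>j\log^2\epsilon_j$. The domains converge in $C^\infty$ to a domain $D$, and $|G_D(\epsilon_j)|\ge j\log^2\epsilon_j-1$ for all these $j$.
\end{proof}

\section{Appendix}

\emph{The equation.} As in \cite{CYZ}, the Levi metric is $\frac12d\theta(\cdot,J\cdot)$, $T$ is the Reeb field, and $dV=\theta\wedge(d\theta)^n/(2^nn!)$. We write $\nabla f$ for the horizontal gradient of a function and $\Delta=\operatorname{div}\nabla$. The $p$-area element is $dP=|\nabla\phi|\,dV/d\phi$. The volume form of $u^{-2}\theta$ is $u^{-Q}dV$. By the transformation law in \cite{Lee}, its Webster curvature is $-(n+1)^2S(u)$, where
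\begin{equation}\label{S}
S(u)=|\nabla u|^2-\frac{u\Delta u}{n+1}-\frac{Wu^2}{(n+1)^2}.
\end{equation}
For $f=u^{-n}$, the equation $S(u)=1$ is
\begin{equation}\label{f}
\Delta f=n(n+1)f^{1+2/n}+\tfrac n{n+1}Wf .
\end{equation}
For $\rho>0$ put $\Delta_\rho w=\rho^Q\operatorname{div}(\rho^{2-Q}\nabla w)$. Expanding \eqref{S} gives
\begin{equation}\label{Sw}
S(e^w\rho)=e^{2w}\Big(S(\rho)-\frac{\Delta_\rho w-n\rho^2|\nabla w|^2}{n+1}\Big).
\end{equation}
Hence, if $S(u)=1$ and $v=(\rho/u)^n-1$, then
\begin{equation}\label{v}
\Delta_\rho v-c(v)v=n(n+1)(1+v)(1-S(\rho)).
\end{equation}
Here $c(v)=n(n+1)(1+v)((1+v)^{2/n}-1)/v$ is smooth and positive for $v>-1$, and $c(0)=Q$.

\emph{Normal coordinates.} The Heisenberg group $\mathcal H_n$ has the contact form
\[
\theta_0=dt+\sum_j(z_{2j-1}dz_{2j}-z_{2j}dz_{2j-1})
\]
and the orthonormal frame $X_i=\partial_{z_i}+(\Omega z)_i\partial_t$, where $(\Omega z)_{2j-1}=z_{2j}$ and $(\Omega z)_{2j}=-z_{2j-1}$. Its gauge $N=(|z|^4+4t^2)^{1/4}$ satisfies $|\nabla N|=|z|/N$ and $N\Delta N=(Q-1)|\nabla N|^2$.

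Cover $M$ by finitely many Darboux charts, in which $\theta=\theta_0$. A left translation and a linear symplectic map give coordinates centered at any point $y$, with the $X_i$ orthonormal at $y$. We call these \emph{normal coordinates}. In them $dV=dz\,dt$ and $\Delta=\sum X_ig^{ij}X_j$ with $g^{ij}(0)=\delta^{ij}$, and $N$ is comparable to the distance from $y$. Balls of radius $a$ have volume $\asymp a^Q$. With $\delta_a(z,t)=(az,a^2t)$, the \emph{rescaled data} are those of $a^{-2}\delta_a^*\theta$. They depend smoothly on $a\ge0$.

\emph{Interior estimates.} For balls $B'\Subset B$, the subelliptic estimate
\[
\|v\|_{H^{s+1}(B')}\le C(\|\Delta v\|_{H^s(B)}+\|v\|_{L^2(B)})
\]
holds \cite{FS,RS}, also in the presence of horizontal first order terms. The constant is uniform over the rescaled data. Also, $H^s\cap L^\infty$ is stable under composition with smooth functions. Write $v\in O_*(\sigma^a)$ if $X^kv=O(\sigma^{a-k})$ for all $k\ge0$. Rescaling at $y$ by a small multiple of $\sigma(y)$ and iterating the estimate, we obtain the following local statements.
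\begin{enumerate}
\item[(I)] If $S(u)=1$ and $u\asymp\sigma$, then $u\in O_*(\sigma)$.
\item[(II)] Let $\rho\asymp\sigma$, $\rho\in O_*(\sigma)$ and $c\in O_*(1)$. If $v=O(\sigma^a)$ and $\Delta_\rho v-cv\in O_*(\sigma^a)$, then $v\in O_*(\sigma^a)$.
\end{enumerate}

\end{document}
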